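\documentclass[conference,letterpaper]{IEEEtran}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[noadjust]{cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\bc}{{\bm c}}
\newcommand{\bu}{{\bm u}}
\newcommand{\bv}{{\bm v}}
\newcommand{\bw}{{\bm w}}
\newcommand{\bx}{{\bm x}}
\newcommand{\by}{{\bm y}}
\newcommand{\brho}{{\bm\rho}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Syn}{Syn}
\DeclareMathOperator{\Skel}{Skel}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\id}{id}

\begin{document}
\title{Asymptotically Optimal Codes Correcting\\ Any Number of Long Substring Edits}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A $k$-substring edit overwrites at most $k$ consecutive bits with at most $k$ arbitrary bits. Correcting $t$ such edits in a word of length $n\ge 2tk$ takes at least $2tk$ redundant bits. For long edits, earlier efficient constructions reach this bound only up to a constant factor. Whenever $2tk\le(1-\eps)n$, we construct codes with redundancy $2tk+O_\eps(t\log n\,(\log^* n+\log(2+k/\log n)))$. Encoding and decoding are deterministic and take time polynomial in $n$, with an exponent independent of $t$ and $k$. The redundancy is asymptotically optimal for every $t$ once $k=\omega(\log n\log^*n)$. We also give a deterministic document exchange scheme for arbitrary files that sends $2tk+O(t\log^2 n)$ bits. Both results allow edits of unequal lengths and block moves. The main tool is a linear program that aligns the received word fractionally and charges each removed or inserted bit only once.
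\end{abstract}

\section{Introduction}\label{sec:intro}

Two versions of a file usually differ in a few passages, and each passage may be long. Substring edits were introduced to model such clustered changes in file synchronization and DNA storage~\cite{tang}. A \emph{$k$-substring edit} turns $\bm a\bu\bm b$ into $\bm a\bv\bm b$, where $|\bu|,|\bv|\le k$. For one edit and constant $k$, Li, Tang, Lou, Gabrys and Farnoud~\cite{source} constructed codes with redundancy $\log n+O(\log\log n)$, whose leading term is optimal. It is natural to ask for efficient codes with an optimal leading term when there are many edits and their length grows.

The answer depends on how $k$ compares with $\log n$. For short edits, most of the redundancy pays for their positions. For long edits, most of it pays for their contents. Correcting $t$ edits takes at least $2tk$ bits, as in Reiger's bound for bursts of substitutions~\cite{reiger}, and a greedy search gives codes with redundancy $2tk+O(t\log n)$~\cite{tang,yege}. So for $k=\omega(\log n)$ the optimum is $(2+o(1))tk$. The greedy codes, however, take exponential time to build and to use. The efficient constructions known to us lose at least a constant factor~\cite{lgf,cjlwblock}.

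This paper removes that factor. We prove the following, with deterministic algorithms throughout.
\begin{itemize}
\item If $2tk\le(1-\eps)n$, there are codes correcting $t$ edits in time $n^{O(1)}$ with redundancy
\[
2tk+O_\eps\Bigl(t\log n\Bigl(\log^*n+\log\Bigl(2+\frac{k}{\log n}\Bigr)\Bigr)\Bigr)
\]
(Theorem~\ref{thm:code}). This is $(2+o(1))tk$ for every $t$ when $k=\omega(\log n\log^*n)$. In particular, if $tk=\delta n$ for a fixed $\delta<1/2$, these binary codes have the optimal rate $1-2\delta-o(1)$.
\item Every file has a sketch of $2tk+O(t\log^2n)$ bits from which it can be recovered after $t$ edits, in time $n^{O(1)}$ (Theorem~\ref{thm:exchange}). If time $n^{O(t)}$ is allowed, then $2tk+O(t\log n)$ bits suffice (Theorem~\ref{thm:fixed}).
\end{itemize}
Theorems~\ref{thm:exchange} and~\ref{thm:code} hold in a more general model. The edits may have different lengths, blocks may be moved, and $2tk$ is replaced by the number of bits removed plus the number inserted.

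We do not settle the problem for short edits. For constant $k$ and $t\ge2$, the optimal coefficient of $\log n$ lies between $t$ and $2t-1$~\cite{engad}, and we do not improve either bound. Nor do we determine the leading constant when $k=\Theta(\log n)$.

Section~\ref{sec:prelim} fixes the model, outlines the method and discusses earlier work. Section~\ref{sec:main} contains the constructions and their proofs.

\section{Notation, Overview, and Related Work}\label{sec:prelim}

\subsection{Basic Definitions and Notation}
Strings are binary and are written in bold. We write $\bw_{[i,j]}$ for the substring in positions $i,\dots,j$. Logarithms are to base $2$, and $\log^*$ is the iterated logarithm. The redundancy of a code $\mathcal C\subseteq\{0,1\}^n$ is $n-\log|\mathcal C|$. In \emph{document exchange}, a file $\bx\in\{0,1\}^n$ must be recovered from an edited version $\by$ and an error-free \emph{sketch} computed from $\bx$ alone. We assume that $n\ge 2$ and that the error parameters are at most $n$. \emph{Efficient} means computable deterministically in time $n^{O(1)}$ with an absolute exponent. We make no attempt to keep that exponent small.

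\begin{definition}\label{def:revision}
Suppose that $\by$ contains at most $m$ pairwise disjoint intervals, called \emph{pieces}, and that each piece is assigned an interval of $\bx$, its \emph{source}, which spells the same string. A position of $\by$ in no piece is \emph{new}, and a position of $\bx$ in no source is \emph{lost}. Let $I$ and $D$ be the numbers of new and lost positions. If $D+I\le T$, we call $\by$ an \emph{$(m,T)$-revision} of $\bx$. The revision is \emph{plain} if the sources are pairwise disjoint.
\end{definition}

The pieces may appear in any order, so revisions include block moves. Revisions that are not plain also include block copies.

\begin{lemma}\label{lem:model}
The result of at most $t$ $k$-substring edits is a plain $(t+1,2tk)$-revision, with $D\le tk$ and $I\le tk$.
\end{lemma}
\begin{proof}
Start with the whole string as one piece. An edit increases each of $D$ and $I$ by at most $k$. It adds at most one piece, because at most one piece has positions on both sides of the edit.
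\end{proof}

The next bound is the argument of Reiger~\cite{reiger}. See~\cite{yege} for the case of substring edits.

\begin{lemma}\label{lem:lower}
Let $D+I\le n$. Correcting the replacement of $D$ consecutive bits by $I$ arbitrary bits takes at least $D+I$ bits of redundancy, or of sketch. Correcting $t$ $k$-substring edits takes at least $2tk$ bits if $2tk\le n$.
\end{lemma}
\begin{proof}
If $|\bw|=|\bw'|=D+I$, then $\bw_{[1,I]}\bw'_{[D+1,D+I]}\bv$ arises by such a replacement from both $\bw\bv$ and $\bw'\bv$. So the $2^{D+I}$ strings that share a suffix $\bv$ are pairwise confusable. For $D=I=tk$, each replacement consists of $t$ $k$-substring edits.
\end{proof}

Throughout, $b$ is the least power of two with $b\ge4\log(2n)$. We identify $\{0,1\}^b$ with the field $\F=\F_{2^b}$ by an $\F_2$-linear bijection, and call its elements \emph{symbols}. Since $(2n)^4\le|\F|\le(2n)^8$, searching through $\F$ is efficient. A string is \emph{repeat-free} if its substrings of length $b$ at different positions are different.

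Fix distinct nonzero $\beta_1,\beta_2,\dots\in\F$. The \emph{syndrome with $r$ checks} of $(v_1,\dots,v_N)\in\F^N$ is $(\sum_iv_i\beta_i^l)_{0\le l<r}$. Two distinct vectors with the same syndrome differ in at least $r+1$ coordinates. By Reed--Solomon decoding, a vector can be recovered efficiently from its syndrome and an estimate with $e$ errors and $f$ erasures whenever $2e+f\le r$.

\subsection{Overview of the Techniques}
Cut $\bx$ into blocks of length $s$, and suppose that the receiver knows a short hash of each block. It searches $\by$ for windows with these hashes and uses them to estimate the blocks. A syndrome repairs the estimate well enough to give the hashes of the half-blocks, and the process repeats. The sender can choose the hash so that different substrings of $\bx$ never collide. It has no control over the new bits of $\by$, which may imitate the hashes of many blocks, at many overlapping positions.

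The leading constant depends on how these imitations are handled. Suppose that the receiver takes a largest set of disjoint matching windows, one for each block. About $D/s$ blocks are lost and become erasures. About $I/s$ other blocks may be matched to imitations and become errors. An error costs two checks, so the total is $(D+2I)/s$. For $t$ edits this leads to $3tk$ bits. Erasing every block that has two different candidates does not help, since overlapping imitations can spoil far more than $I/s$ blocks.

We let a block be matched to \emph{several} different strings, while each position of $\by$ may be used only once, and we maximize the total amount matched. An imitation then cannot displace a true copy. It can only stand next to it, and the two together act as an erasure. To solve this packing problem efficiently we allow fractional matches, and we pass the fractional solution to a soft-decision decoder. The cost is $(D+I)/s+O(m)$ checks. Each block needs only one new symbol when it is halved, so the costs of all levels form a geometric series whose sum is at most $D+I$ bits.

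A code cannot simply append this sketch, since protecting any message on its own costs another $2tk$ bits. Instead, we make the long part of the sketch linear and choose words on which it vanishes. The short part is stored in a few headers spread along the codeword, and the same linear program finds them.

\subsection{Related Works}
For one edit of constant length, Tang et al.~\cite{tang} obtained redundancy about $2\log n$, and Li et al.~\cite{source} obtained $\log n+O(\log\log n)$. Ye and Ge~\cite{yege} improved the second term. For constant $t$ and $k$, Narayanan et al.~\cite{narayanan} gave sketches of $(4t+o(1))\log n$ bits, and En Gad~\cite{engad} proved that codes with redundancy $(2t-1+o(1))\log n$ exist. For a constant number of ordinary edits, Gabrys, Singhvi and Yaakobi~\cite{gsy} reach $2t\log n+O_t(1)$ in polynomial time.

The closest results concern long edits. Li, Gabrys and Farnoud~\cite{lgf} correct substring edits of growing length with redundancy within a constant factor of optimal. Cheng, Jin, Li and Wu~\cite{cjlwblock} treat $m$ block insertions, deletions and transpositions that insert and delete $T$ bits in total. Their sketches have $O\bigl((m\log n+T)\log^2\frac{n}{m\log n+T}\bigr)$ bits, and their codes have redundancy $O(m\log n\log\log\log n+T)$. In our bounds the coefficient of $T$ is exactly $1$.

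Several of our ingredients are known. Sending syndromes of block hashes at many scales is due to Irmak, Mihaylov and Suel~\cite{ims}. Cheng et al.~\cite{cjlw} and Haeupler~\cite{haeupler} made it deterministic by adapting the hash to the file. Deriving the hash of one half-block from those of its parent and its sibling appears in~\cite{suel}. The soft-decision decoder is Forney's~\cite{forney}. The use of a pseudorandom mask to obtain distinct substrings, followed by a content-defined partition, follows~\cite{cjlw,cjlwblock}. The new step is Lemma~\ref{lem:lp}, which we have not seen elsewhere.

\section{Asymptotically Optimal Codes Correcting Long Substring Edits}\label{sec:main}

The constructions have three components: $a$) a fractional alignment of $\by$ with the blocks of $\bx$; $b$) a hierarchy of syndromes that recovers $\bx$ from the hashes of long blocks; and $c$) a short sketch that supplies these hashes when $\bx$ is repeat-free. Document exchange uses the first two, and the code uses all three.

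\subsection{Components of the Construction}

\paragraph{Fractional alignment}
Let $\bx_1,\dots,\bx_N$ be substrings of $\bx$ of length $s$ that occupy disjoint intervals. We call them \emph{blocks}. A function $h$ on $\{0,1\}^s$ \emph{identifies the blocks} if, for every $i$, each length-$s$ substring $\bw$ of $\bx$ with $h(\bw)=h(\bx_i)$ equals $\bx_i$. Nothing is assumed about $h$ on other strings.

\begin{lemma}\label{lem:lp}
Let $h$ be efficient and identify the blocks, and let $\by$ be an $(m,T)$-revision of $\bx$. From $\by$ and $h(\bx_1),\dots,h(\bx_N)$ one can efficiently compute weights $\mu_i(\bw)\in[0,1]$, which vanish unless $\bw$ is a length-$s$ substring of $\by$, such that
\begin{equation}\label{eq:l1}
\sum_{i=1}^N\Bigl(1-\mu_i(\bx_i)+\sum_{\bw\ne\bx_i}\mu_i(\bw)\Bigr)\le\frac Ts+6m .
\end{equation}
\end{lemma}
\begin{proof}
Let $\by^p=\by_{[p,p+s-1]}$ be the window starting at $p$. Introduce a variable $z_{i,p}\ge0$ for each pair with $h(\by^p)=h(\bx_i)$, and put
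\[
\mu_i(\bw)=\sum_{p:\ \by^p=\bw}z_{i,p}.
\]
Maximize $\sum_{i,p}z_{i,p}$ subject to the following constraints.
\begin{enumerate}
\item For each position $a$ of $\by$, the sum of $z_{i,p}$ over all $i$ and all windows $p$ containing $a$ is at most $1$.
\item $\mu_i(\bw)\le1$ for each $i$ and each substring $\bw$ of $\by$ of length $s$.
\end{enumerate}
This linear program has polynomial size, so an optimal solution $z$ can be found efficiently. Call $(i,p)$ \emph{true} if $\by^p=\bx_i$ and \emph{false} otherwise. Let $A$ and $B$ be the total weights that $z$ gives to true and false pairs. The left side of~\eqref{eq:l1} is $N-A+B$.

We first bound $B$. The \emph{core} of a piece, or of a source, is what remains after removing its first $s-1$ and last $s-1$ positions. It may be empty. Let $E$ be the set of positions of $\by$ in no core of a piece, so that $|E|\le I+2ms$. The window of a false pair is not a substring of $\bx$, because $h$ identifies the blocks. It is therefore not contained in a piece. A window that meets the core of a piece is contained in that piece, so every false window lies in $E$. Summing constraint 1) over $E$ gives $sB\le|E|$. Hence
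\begin{equation}\label{eq:false}
B\le I/s+2m .
\end{equation}

We next bound $A$. Call a block \emph{safe} if it lies in the core of some source. At most $2m$ blocks meet the core of a source without lying in it. At most $D+2ms$ positions of $\bx$ lie in no such core, so at most $D/s+2m$ blocks meet none. Thus at least $N-D/s-4m$ blocks are safe. For each safe block, choose a source whose core contains it, and take the copy of the block in the corresponding piece. These copies are pairwise disjoint windows of $\by$, and they avoid $E$.

Define $z'$ to agree with $z$ on all false pairs, to be $1$ on the chosen copies, and to be $0$ on the other true pairs. Constraint 1) holds for $z'$, since positions in $E$ carry only false weight and every other position lies in at most one chosen copy. Constraint 2) holds because $\mu_i(\bw)$ is unchanged for $\bw\ne\bx_i$, while $\mu_i(\bx_i)$ becomes $0$ or $1$. The objective value of $z'$ is $B$ plus the number of safe blocks. Since $z$ is optimal,
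\begin{equation}\label{eq:true}
A\ge N-D/s-4m .
\end{equation}
Together, \eqref{eq:false} and \eqref{eq:true} give~\eqref{eq:l1}.
\end{proof}

\begin{example}
Suppose that $s$ new bits imitate the hash of $\bx_i$ and receive weight $1$. If the true copy of $\bx_i$ also receives weight $1$, the $i$th term of~\eqref{eq:l1} is $1$, the cost of an erasure. If $\bx_i$ has no copy in $\by$, the term is $2$, the cost of an error. In the second case the channel has paid twice, once to remove the block and once to imitate it.
\end{example}

The weights can be used by generalized minimum distance decoding~\cite{forney}. We include the argument.

\begin{lemma}\label{lem:soft}
In the setting of Lemma~\ref{lem:lp}, let $g:\{0,1\}^s\to\F$ be efficient, let $N<|\F|$, and let $r+1>T/s+6m$. Then $(g(\bx_1),\dots,g(\bx_N))$ can be recovered efficiently from $\by$, the values $h(\bx_i)$, and its syndrome with $r$ checks.
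\end{lemma}
\begin{proof}
For each $i$, let $\bw_i$ be a string of largest weight $\mu_i$. Put $\hat g_i=g(\bw_i)$, and let $c_i\in[0,1]$ be the difference between the largest weight and the second largest. The \emph{cost} of $v\in\F^N$ is
\[
\sum_{i:\,v_i=\hat g_i}(1-c_i)+\sum_{i:\,v_i\ne\hat g_i}(1+c_i).
\]
Consider the correct vector. If $\bw_i=\bx_i$, coordinate $i$ costs $1-\mu_i(\bx_i)$ plus the weight of one other string. If $\bw_i\ne\bx_i$, it costs at most $1+c_i\le1+\mu_i(\bw_i)-\mu_i(\bx_i)$. In both cases this is at most the $i$th term of~\eqref{eq:l1}. So the correct vector has cost less than $r+1$.

Two vectors have total cost at least $2$ in each coordinate where they differ. Hence no other vector with the same syndrome has cost less than $r+1$.

Choose $\theta$ uniformly in $[0,1)$ and erase $\hat g_i$ when $c_i\le\theta$. The expected value of $2e+f$ is the cost of the correct vector, so $2e+f\le r$ for some $\theta$. There are at most $N+1$ erasure patterns. The receiver decodes each of them and returns the result that has the given syndrome and cost less than $r+1$.
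\end{proof}

\paragraph{From block hashes to the whole string}
Fix $\alpha\in\F$. For a string $\bw$ consisting of symbols $w_0,w_1,\dots$, define
\[
h_\alpha(\bw)=\sum_iw_i\alpha^i,\qquad\text{where }\alpha^0=1 .
\]
Let $J\ge0$, and let $|\bx|\le2n$ be a multiple of $b2^J$. For $0\le j\le J$, the \emph{level-$j$ blocks} are the consecutive blocks of $\bx$ of length $s_j=b2^j$. We call $\alpha$ \emph{good} for $\bx$ if $h_\alpha$ identifies the level-$j$ blocks for every $1\le j\le J$. The substrings in this condition may start at any bit.

For $1\le j\le J$, form the vector whose $i$th entry is the hash of the right half of the $i$th level-$j$ block. Take its syndrome with $\lfloor T/s_j\rfloor+6m$ checks. Let $\Syn_\alpha(\bx)$ be the list of these $J$ syndromes. The map $\Syn_\alpha$ is $\F_2$-linear, and its length in bits is at most
\begin{equation}\label{eq:synlength}
\sum_{j=1}^Jb\Bigl(\frac{T}{b2^j}+6m\Bigr)\le T+6mbJ .
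\end{equation}

\begin{lemma}\label{lem:levels}
Let $\alpha$ be good for $\bx$, and let $\by$ be an $(m,T)$-revision of $\bx$. Then $\bx$ can be recovered efficiently from $\by$, $\alpha$, $\Syn_\alpha(\bx)$, and the hashes of the level-$J$ blocks.
\end{lemma}
\begin{proof}
Suppose that the hashes at level $j\ge1$ are known. Apply Lemma~\ref{lem:soft} with $h=h_\alpha$ and with $g(\bw)$ the hash of the right half of $\bw$. This gives the hashes of all right halves. For a level-$j$ block with halves $\bu$ and $\bv$,
\[
h_\alpha(\bu\bv)=h_\alpha(\bu)+\alpha^{2^{j-1}}h_\alpha(\bv),
\]
so the hashes of the left halves follow. We now know the hashes at level $j-1$. At level $0$, the hash of a block is the block itself.
\end{proof}

\paragraph{Starting at a low level for repeat-free strings}
The function $h_0$ returns the first symbol of a string. So $\alpha=0$ is good for every repeat-free $\bx$. For such strings we can obtain the top-level hashes cheaply even when the blocks are short, which reduces the number of levels.

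Write $\id(p)$ for the $b$ bits starting at position $p$. We use the following result of Cole and Vishkin~\cite{cv}. Consider a disjoint union of directed paths whose vertices have distinct $b$-bit identifiers. A maximal independent set can be computed efficiently so that the decision at a vertex depends only on the labeled graph within $O(\log^*n)$ edges of it. Iterating this is a standard way to partition a string consistently~\cite{msu}.

\begin{lemma}\label{lem:marks}
Let $s\ge b$ be a power of two. There are $R=O(s\log^*n)$ and an efficient rule that marks positions of any string $\bw$, with the following properties.
\begin{enumerate}
\item A position $p$ is marked only if $[p-R,p+R]$ lies in $\bw$. Whether it is marked then depends only on $\bw_{[p-R,p+R]}$.
\item Any two marks are at distance at least $s$.
\item If $\bw$ is repeat-free, then every interval of $4s$ positions at distance at least $R$ from both ends contains a mark.
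\end{enumerate}
\end{lemma}
\begin{proof}
First let $\bw$ be repeat-free, and let $S_0$ be the set of positions at which $\id$ is defined. For $j=1,\dots,\log s$, join consecutive elements of $S_{j-1}$ whose distance is less than $2^j$. Let $S_j$ be the Cole--Vishkin maximal independent set of the resulting paths, and put $S=S_{\log s}$.

By induction, the elements of $S_j$ are at least $2^j$ apart. Indeed, two of them are either consecutive in $S_{j-1}$ and not joined, or have an element of $S_{j-1}$ between them. By maximality, each element of $S_{j-1}$ is at distance less than $2^j$ from $S_j$. So each element of $S_0$ is at distance less than $2s$ from $S$. Stage $j$ looks a distance $O(2^j\log^*n)$. Hence there is $R_0=O(s\log^*n)$, with $R_0\ge b$, such that membership of $p$ in $S$ depends only on $\bw_{[p-R_0,p+R_0]}$.

Put $R=R_0+s$. In an arbitrary string, mark $p$ if $\bw_{[p-R,p+R]}$ exists, is repeat-free, and has its center in the set $S$ computed for this window. Property 1) is immediate. Suppose that $p$ and $p'$ are marks at distance less than $s$. The $R_0$-neighborhoods of both lie in the window of $p$, so both belong to the set $S$ of that window, which is impossible. This proves 2). If $\bw$ is repeat-free, the marks are exactly the elements of its set $S$ at distance at least $R$ from both ends. This proves 3).
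\end{proof}

\begin{lemma}\label{lem:skeleton}
Let $s\ge b$ be a power of two, and let $\bx$ be repeat-free, with $|\bx|\le2n$ a multiple of $s$. There is an efficient sketch $\Skel(\bx)$ of at most $C_0(T/s+m\log^*n)b$ bits, where $C_0$ is an absolute constant, with the following property. From $\Skel(\bx)$ and any $(m,T)$-revision $\by$ of $\bx$, one can efficiently recover the first symbols of all the consecutive length-$s$ blocks of $\bx$.
\end{lemma}
\begin{proof}
Mark $\bx$ and $\by$ as in Lemma~\ref{lem:marks}, and put $L=R+4s+b$. Call a mark $p$ of $\by$ \emph{interior} if $[p-L,p+L]$ lies in one piece. Call a mark of $\bx$ interior if this interval lies in one source. In each string the other marks lie in at most $m+1$ intervals. The total length of these intervals, over both strings, is at most $T+4mL$. Since marks are at least $s$ apart, the two strings together have at most
\[
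M=\lceil(T+4mL)/s\rceil+2m+2=O(T/s+m\log^*n)
\]
marks that are not interior.

If the next mark after $p$ is $p+d$ with $d\le4s$, give $p$ the \emph{link} $(\id(p),d,\id(p+d))$. Whether $p$ is a mark, and its link if it has one, are determined by the bits in $[p-L,p+L]$. So the link of an interior mark of either string also occurs in the other. The two sets of links therefore differ in at most $M$ elements. They lie in a universe of size $2^{O(b)}=n^{O(1)}$.

The first part of the sketch is the syndrome of the indicator vector of the links of $\bx$, in a binary BCH code correcting $M$ errors. This is the usual method of set reconciliation (cf.~\cite{mtz}), and it takes $O(Mb)$ bits. We add the position and identifier of the first mark of $\bx$, or a flag if there is none. The receiver recovers the links of $\bx$. In $\bx$, identifiers are distinct and consecutive marks are at most $4s$ apart. Following the links thus gives the position and identifier of every mark of $\bx$.

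Now consider a block starting at $a$. For all but $O(R/s)$ blocks, $\bx$ has a mark $p$ with $a-4s<p\le a$. The receiver takes such a $p$ and any mark $q$ of $\by$ with the same identifier. It guesses that the first symbol of the block is the $b$ bits of $\by$ starting at $q+a-p$. If this cannot be done, it guesses $0$.

If $p$ is interior, a suitable $q$ exists. If the chosen $q$ is interior, its $L$-neighborhood is a substring of $\bx$. That substring is centered at $p$ because $\bx$ is repeat-free, so the guess is correct. Thus each wrong guess for these blocks can be charged to a mark $p$ or $q$ that is not interior. The identifier of $q$ determines $p$, and each $p$ serves at most four blocks. So at most $4M+O(R/s)=O(M)$ guesses are wrong in all. The last part of the sketch is a syndrome of the vector of first symbols with twice this many checks.
\end{proof}

\subsection{Document Exchange and Its Redundancy}

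\begin{theorem}\label{thm:exchange}
Every $\bx\in\{0,1\}^n$ has an efficient sketch of
\[
T+O\bigl(m\log n\log(2n/m)\bigr)
\]
bits from which $\bx$ can be recovered efficiently, given any $(m,T)$-revision of $\bx$. In particular, $2tk+O(t\log^2n)$ bits suffice for $t$ $k$-substring edits.
\end{theorem}
\begin{IEEEproof}
If $mb\ge n$, send $\bx$. Otherwise, let $J$ be the least integer with $mb2^J\ge n$. Pad $\bx$ with zeros to the next multiple of $b2^J$. The padded string has length at most $2n$ and at most $m$ blocks at level $J$. The receiver appends the same zeros to $\by$ and obtains an $(m+1,T)$-revision of the padded string.

Two different substrings of length $s_j$ have the same hash for fewer than $2^j$ values of $\alpha$, since the difference of their hashes is a nonzero polynomial in $\alpha$ of degree less than $2^j$. There are at most $2n^2$ pairs at each level. So fewer than $2n^2\cdot2^{J+1}<(2n)^4\le|\F|$ values of $\alpha$ fail to be good. The sender finds a good one by search.

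The sketch consists of $\alpha$, the level-$J$ hashes, and $\Syn_\alpha$ with parameters $(m+1,T)$. By Lemma~\ref{lem:levels}, it suffices for recovery. By~\eqref{eq:synlength}, its length is at most
\[
b+mb+T+6(m+1)bJ,
\]
and $J\le\log(2n/m)$. The last statement follows from Lemma~\ref{lem:model}.
\end{IEEEproof}

By Lemma~\ref{lem:lower}, the term $T$ cannot be reduced, even for a single replacement with $D$ and $I$ known in advance. For constant $t$, a simpler argument reduces the second term. Its last step is syndrome compression~\cite{sgb}.

\begin{theorem}\label{thm:fixed}
For $t$ $k$-substring edits, every $\bx\in\{0,1\}^n$ has a sketch of $2tk+O(t\log n)$ bits, with deterministic sketching and recovery in time $n^{O(t)}$.
\end{theorem}
\begin{IEEEproof}
Split $\bx$ into symbols, padding the last with zeros, and send the syndrome with $r=\lfloor2tk/b\rfloor+4t+4$ checks. A \emph{template} chooses at most $2t+1$ disjoint intervals of $\{1,\dots,n\}$ that cover all but at most $2tk$ positions, and fills each with a substring of $\bx$. There are $n^{O(t)}$ templates. The unfilled positions form at most $2t+2$ intervals, so they meet at most $r$ symbols. Hence each template has at most one completion with the syndrome of $\bx$, and linear algebra finds it. The sender lists all these completions.

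Read strings as integers. A nonzero difference of two of them has fewer than $n$ prime factors. So some prime $p=n^{O(t)}$ divides no difference $\bx-\bx'$ with $\bx'\ne\bx$ on the list. The sender adds $p$ and $\bx\bmod p$ to the sketch.

The receiver tries every way of placing at most $t+1$ disjoint intervals of $\by$ on disjoint intervals of $\{1,\dots,n\}$ so that at most $tk$ positions stay unfilled. It completes each placement to a string with the given syndrome, when this is possible. By Lemma~\ref{lem:model}, $\bx$ is among the results.

Every result is on the sender's list. Indeed, the chosen intervals of $\by$ and the at most $t+1$ pieces of $\by$ have at most $2t+1$ nonempty intersections. These are substrings of $\bx$, and they fill all but at most $2tk$ positions of the result. The residue modulo $p$ therefore identifies $\bx$.
\end{IEEEproof}

\subsection{The Code and Its Redundancy}

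We make strings repeat-free with the small-bias masks of Alon, Goldreich, H{\aa}stad and Peralta~\cite{aghp}. For $\sigma=(\beta,\gamma)\in\F^2$, let $\brho_\sigma$ be the string whose $i$th bit is $\Tr(\gamma\beta^i)$, where $\Tr:\F\to\F_2$ is the trace.

\begin{lemma}\label{lem:mask}
For every $\bx$ with $|\bx|\le2n$, one can efficiently find $\sigma$ such that $\bx\oplus\brho_\sigma$ is repeat-free and does not contain $0^b$.
\end{lemma}
\begin{proof}
Let $\sigma$ be uniform. A nonempty sum of bits of $\brho_\sigma$ equals $\Tr(\gamma f(\beta))$ for a nonzero polynomial $f$ of degree at most $2n$. It is uniform when $f(\beta)\ne0$, so its bias is at most $2n\cdot2^{-b}$. Expanding in characters, a system of $b$ linearly independent affine equations in the bits holds with probability at most $(1+2n)2^{-b}$.

An occurrence of $0^b$ at a given position is such a system. So is equality of the substrings at given positions $p<p'$: its equations have the distinct largest indices $p',\dots,p'+b-1$. There are at most $(2n)^2$ of these events, and $(2n)^2(1+2n)2^{-b}<1$. A search over $\F^2$ finds $\sigma$.
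\end{proof}

\begin{theorem}\label{thm:code}
Fix $0<\eps<1$, and let $T\le(1-\eps)n$. There is a binary code of length $n$, with efficient encoding and decoding, that corrects every plain $(m,T)$-revision and has redundancy
\[
T+O_\eps\Bigl(m\log n\Bigl(\log^*n+\log\Bigl(2+\frac{T}{m\log n}\Bigr)\Bigr)\Bigr).
\]
In particular, if $2tk\le(1-\eps)n$, then $t$ $k$-substring edits can be corrected efficiently with redundancy
\[
2tk+O_\eps\bigl(t\log n\,(\log^*n+\log(2+k/\log n))\bigr).
\]
\end{theorem}

\begin{IEEEproof}
\emph{Parameters.} Put $P=\lceil14m/\eps\rceil$ and $m'=m+P+1$. With $C_0$ from Lemma~\ref{lem:skeleton}, let
\begin{align*}
u&=\Bigl\lceil\frac{2+C_0(m+P+m'\log^*n)}{m}+\frac1\eps\Bigr\rceil,\\
\lambda&=(2u+3)b+3 .
\end{align*}
Then $u=O_\eps(\log^*n)$ and $P\lambda=O_\eps(m\log n\log^*n)$. If $n<2P\lambda$, a code with one word meets the bound. So assume $n\ge2P\lambda$, and put
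\[
\Delta=\lfloor n/P\rfloor,\qquad\ell=n-P\lambda,\qquad T'=T+P\lambda .
\]
Let $s=b2^J$, where $J$ is least such that $s\ge\max(T/m,\lambda)$. Let $\ell'$ be the least multiple of $s$ with $\ell'\ge\ell$. Then $\Delta\ge\lambda$, $\ell'\le2n$, and $T'/s\le m+P$. Below, $\Syn_0$ and $\Skel$ act on strings of length $\ell'$, with parameters $(m',T')$ and with this $J$ and $s$.

\emph{Encoding.} Let $K$ be the $\F_2$-linear space of strings $\bx\in\{0,1\}^{\ell'}$ that vanish after position $\ell$ and satisfy $\Syn_0(\bx)=0$. Gaussian elimination gives a basis of $K$, and we identify messages with the elements of $K$.

Given $\bx\in K$, choose $\sigma$ by Lemma~\ref{lem:mask} and put $\bw=\bx\oplus\brho_\sigma$. By the choice of $u$, the pair $(\sigma,\Skel(\bw))$ fits in $um$ symbols. Split these into $u$ groups of $m$. Encode each group as a vector in $\F^P$ whose syndrome with $P-m$ checks is zero. These vectors form a space of dimension $m$.

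For $1\le j\le P$, write $j$ with $b$ bits and append the $j$th symbols of the $u$ vectors. Call the resulting bits $d_1,\dots,d_{(u+1)b}$. The $j$th \emph{header} is
\[
1\,0^b\,1\;\;1d_1\;1d_2\cdots1d_{(u+1)b}\;\;1 ,
\]
which has length $\lambda$. The codeword $\bc$ has the $j$th header starting at position $(j-1)\Delta+1$. Its other $\ell$ positions hold $\bw_{[1,\ell]}$, in order.

\emph{Reading the headers.} Let $\by$ be a plain $(m,T)$-revision of $\bc$. Take as blocks the $P$ intervals of length $\Delta$ that begin at the headers. For $\bv\in\{0,1\}^\Delta$, let $h(\bv)=j$ if $\bv$ begins with a string of the header format with index $j$, and let $h(\bv)=0$ otherwise.

The string $\bw$ contains no $0^b$, and each header begins and ends with $1$. So $10^b1$ occurs in $\bc$ only at the starts of headers. Hence $h$ identifies the blocks, and the receiver knows their hashes $1,\dots,P$.

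Since $n/P\ge2\lambda\ge2/\eps$, we have $\Delta\ge(1-\eps/2)n/P$. Thus
\[
\frac T\Delta\le\frac{1-\eps}{1-\eps/2}\,P\le\Bigl(1-\frac\eps2\Bigr)P\le P-7m ,
\]
so $(P-m)+1>T/\Delta+6m$. Apply Lemma~\ref{lem:soft} once for each of the $u$ vectors, with $g$ reading the corresponding symbol of a header, and $g=0$ on strings that do not begin with one. The receiver obtains $\sigma$ and $\Skel(\bw)$.

\emph{Recovering the message.} The last $\ell'-\ell$ bits of $\bw$ are those of $\brho_\sigma$, which is now known. The receiver appends them to $\by$. We claim that the result is an $(m',T')$-revision of $\bw$.

Declare the bits of $\by$ that were copied from headers to be new. The sources are disjoint, so this adds at most $P\lambda$ new positions and at most $P$ pieces. No further position of $\bw$ is lost. The appended bits form one more piece. This proves the claim.

Since $\bw$ is repeat-free, Lemma~\ref{lem:skeleton} gives the first symbols of its level-$J$ blocks. These are their hashes under $h_0$, and $\alpha=0$ is good for $\bw$. By linearity, $\Syn_0(\bw)=\Syn_0(\brho_\sigma)$, which the receiver can compute. Lemma~\ref{lem:levels} now gives $\bw$, and hence $\bx=\bw\oplus\brho_\sigma$. In particular, the encoding is injective.

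\emph{Redundancy.} By~\eqref{eq:synlength}, $\dim K\ge\ell-T'-6m'bJ$. The redundancy is therefore at most
\[
T+2P\lambda+6m'bJ .
\]
Here $m'=O_\eps(m)$, and $s<2\max(T/m,\lambda)$ gives
\[
J=O_\eps\bigl(\log^*n+\log(2+T/(m\log n))\bigr).
\]
This proves the first bound. The second follows from Lemma~\ref{lem:model}, with $m=t+1$ and $T=2tk$.
\end{IEEEproof}

When $k/(\log n\log^*n)\to\infty$, the second term in the last bound of Theorem~\ref{thm:code} is $o(tk)$, uniformly in $t$. The redundancy then matches Lemma~\ref{lem:lower} up to a factor $1+o(1)$. For constant $t$, this range of $k$ is the largest possible up to the factor $\log^*n$: when $k=o(\log n)$, the sphere-packing bound $t\log n-O_t(1)$~\cite{yege} already exceeds $2tk$ by an unbounded factor.

\end{document}
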